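\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\cO}{\mathcal O}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}.}
\newcommand{\pf}{\medskip\noindent{\bf Proof}. }
\newcommand{\bib}[1]{\smallskip\noindent{\bf [#1]}}

\begin{document}
\title{Factorization of birational maps by blow-ups of\\ intersections of two divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We show that in characteristic zero one kind of blow-up, together with its inverse, generates all birational maps of smooth projective varieties: the blow-up of the transversal intersection of two smooth divisors. If the map identifies the complements of two simple normal crossing divisors, then the factorization can be made without touching these complements. The same blow-ups, with no blow-downs, principalize every ideal (see Theorems 1, 2 and 3).

W\l odarczyk [Wlo1] used $K^*$-actions to factor birational maps into flips, weighted blow-ups and weighted blow-downs of varieties with cyclic singularities. The weak factorization theorem ([AKMW], [Wlo2]) replaced these steps by blow-ups with smooth centers, but it does not restrict the codimension or the normal bundle of the centers. We start from that theorem and from Hironaka's principalization, and decompose their steps further. Combinatorial prototypes of our results are the edge subdivisions of Alexander [Ale], De Concini and Procesi [DP], and Goward [Gow]. The device of passing a general hypersurface through a subvariety and blowing up its singularities comes from the smoothing of cycles. The closest work is that of Koll\'ar and Voisin ([KV], Section 4; see also [Ben]), who turn subvarieties of small dimension into components of zero loci of sections of vector bundles. Our use of log smooth morphisms is suggested by [ATW].

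We do not prove the strong factorization conjecture, which asks that all blow-ups precede all blow-downs. It is known for threefolds ([TZ], relying on [Cut]), and for toric varieties if weights are allowed [AP]. For threefolds we add that curves suffice as centers (Theorem 4).

\bigskip

The theorems are stated over an algebraically closed field $K$ of characteristic zero. The constructions leading to them work over any field of characteristic zero, and local assertions are checked over its algebraic closure. Ambient varieties are geometrically irreducible. Their smooth subvarieties, and the auxiliary varieties $Z$ below, are equidimensional but may be disconnected or empty. By Bertini's theorem we mean the following: on a smooth variety, a general member of a finite-dimensional space of sections generating a vector bundle is transversal to the zero section.

\head{Definition 1} A blow-up of a smooth projective variety is {\it elementary} if its center is $H_1\cap H_2$, where $H_1,H_2$ are smooth divisors meeting transversally. Its inverse is an {\it elementary blow-down}.

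\head{Example 1} Let $h_i$ be the section defining $H_i\subset X$. In the total space of $\cO(H_1)\oplus\cO(H_2)\oplus\cO$ consider the smooth variety
$$B=\{y_1w=h_1,\ y_2w=h_2\},$$
with $K^*$ acting on $(y_1,y_2,w)$ with weights $(1,1,-1)$. The quotients of $\{w\ne0\}$ and $\{(y_1,y_2)\ne0\}$ are $X$ and $\Bl_{H_1\cap H_2}X$. Thus $B$ is a birational cobordism of the simplest nontrivial type, the case $l=2$, $m=1$ of [Wlo1], Example 1.

\head{Definition 2} A {\it pair} $(X,\Delta)$ is a smooth projective variety with a simple normal crossing divisor, its {\it boundary}. The {\it strata} are $X$ and the intersections of components of $\Delta$. Functions vanishing at a point are {\it transversal} there if, together with the equations of the boundary components through the point, they form part of a system of local parameters.

A morphism $f$ from a pair to a smooth variety $Z$ is {\it transversal} to a smooth subvariety $Y\subset Z$ if minimal local equations of $Y$ pull back to transversal functions at each point of $f^{-1}(Y)$. In that case $f^{-1}(Y)$ is a pair, with the restricted boundary. If $f$ is the identity we call $Y$ {\it transversal}. A smooth divisor $E\subset\Delta$ is a pair with boundary $(\Delta-E)|_E$.

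A smooth subvariety $C\subset X$ is {\it admissible} if locally $C$ and the components of $\Delta$ are coordinate subspaces for one system of parameters. Then $\Bl_CX$ is a pair, whose boundary is the reduced preimage of $\Delta\cup C$.

\head{Definition 3} A {\it corner} of $(X,\Delta)$ is the intersection of two distinct components of $\Delta$. An {\it interior center} is the intersection of a smooth divisor $E\subset\Delta$ with a transversal smooth divisor. Blow-ups of both kinds are elementary.

An admissible center $C\subset\Delta$ is {\it good} if $\Bl_CX\to X$ is a composite of blow-ups of corners and interior centers and of their inverses, through pairs which all map to $X$. Empty centers and divisors in $\Delta$ are trivially good.

\head{Lemma 1} Let $D\subset C\subset X$ be smooth, let $C'\subset\Bl_DX$ be the strict transform of $C$, and let $\pi:\Bl_CX\to X$ be the blow-up. Then
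$$\Bl_{C'}\Bl_DX=\Bl_{\pi^{-1}(D)}\Bl_CX .$$
In particular, if the four centers are admissible and lie in the boundary, and $C'$ and $\pi^{-1}(D)$ are good, then $C$ is good if and only if $D$ is.

\pf On $\Bl_DX$ the ideal $I_C$ becomes $I_{C'}$ times an invertible ideal. On $\Bl_CX$ the ideal $I_D$ becomes the ideal of $\pi^{-1}(D)$, a projective bundle over $D$. So both sides are the blow-up of $I_CI_D$.

\head{Remark} Blowing up inside $C$ replaces the normal bundle of $C$ by a twist of its pull-back. This is a sum of line bundles only if the original bundle is. To reach intersections of divisors we must therefore also use centers which cross the given one, as in the next proof.

\head{Proposition 1} Let $(X,\Delta)$ be a pair, $E\subset\Delta$ a smooth divisor, and $G$ a transversal smooth divisor of $E$. If $\cO_E(G)$ is the restriction of a line bundle $M$ on $X$, then $G$ is good.

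\pf Let $g\in H^0(E,M|_E)$ define $G$. Consider a line bundle $A$ on $X$ and a linear space $W$ of couples $(h,a)\in H^0(M\otimes A)\oplus H^0(A)$ such that
$$h|_E=g\cdot a|_E,\quad\mbox{the $h$ generate }I_G\otimes M\otimes A,\quad\mbox{the $a$ generate }A.\eqno(*)$$
Such data exist. Take $A$ so ample that $A$ and $I_G\otimes M\otimes A$ are globally generated and all sections of $A$ and $M\otimes A$ on $E$ extend to $X$. Then let $W$ be defined by the first condition.

Let $m$ be the dimension of the image of $G$ under the morphism given by the sections $a$. We use induction on $m$, starting from the trivial case $G=\emptyset$.

Choose a general $(h,a)\in W$ and put $\Lambda=\{a=0\}$. Near a point of $E$, trivialize the bundles, lift $g$ to $X$, and let $e$ be an equation of $E$. Then $h=ga+ue$ for some function $u$. Along $G$, the functions $a,u$ are the components of $h$ in the conormal bundle. Bertini's theorem gives:

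(i) $\Lambda$ is transversal in $X$, and $\Lambda\cap G$ is a transversal divisor of $G$;

(ii) $\{h=0\}$ is transversal outside $E$;

(iii) $a|_G$ and $u|_G$ are transversal at their common zeros.

Let $X_1$ be the blow-up of the interior center $E\cap\Lambda$, with exceptional divisor $R=\{\rho=0\}$. Write $e=\rho e_1$, $a=\rho a_1$ and $h=\rho h_1$, so that
$$h_1=ga_1+ue_1 .$$
We claim that $H=\{h_1=0\}$ is a transversal smooth divisor. We must check that, at each point of $H$, the restriction of $h_1$ to the smallest stratum through the point has nonzero differential.

Outside the preimage of $E$ this is (ii). On the strict transform $E_1=\{e_1=0\}$ the function $a_1$ is a unit, so $h_1$ restricts to a unit multiple of $g$, and (i) applies. At a point of $R\setminus E_1$ we may take $e_1=1$. The stratum is then locally $T\times\mathbb A^1$, where $T$ is a stratum of $E\cap\Lambda$ and $a_1$ is the coordinate on $\mathbb A^1$. If $g\ne0$ at the point, then $\partial h_1/\partial a_1\ne0$. If $g=0$, then $u=0$ as well, and on $\{g=0\}$ the function $h_1$ equals $u$, whose differential is nonzero by (iii). This proves the claim.

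So the strict transform of $G$ is the interior center $E_1\cap H$. Let $X_2$ be its blow-up, with exceptional divisor $F=\{\epsilon=0\}$. Write $g=\epsilon g_2$ and $e_1=\epsilon e_2$. As $g_2$ and $e_2$ have no common zero,
$$I_G\cO_{X_2}=\epsilon\,(g_2,\rho e_2)=\epsilon\,(g_2,\rho).$$
The ideal $(g_2,\rho)$ defines a transversal smooth divisor $G_2$ of the preimage $R_2$ of $R$. Since $R_2$ maps to $E$, the section $g$ pulls back to $R_2$, and $g/\epsilon$ is a section of $M(-F)|_{R_2}$ defining $G_2$. Dividing the first member of every couple in $W$ by $\epsilon$, we obtain data $(*)$ for $G_2\subset R_2$, with the bundles $M(-F)$ and $A$. Since $G_2$ lies over $G\cap\Lambda$, either it is empty or $m$ has dropped. Hence $G_2$ is good. Put $X_3=\Bl_{G_2}X_2$.

It remains to connect $X_3$ with $\Bl_GX$. In $\Bl_GX$, blow up the intersection of $\Lambda$ with the strict transform of $E$. Then blow up the intersection of the strict transforms of $\Lambda$ and of the exceptional divisor over $G$. Both centers are interior by (i). We check that the result is $X_3$.

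Locally on $X$, both sequences are toric in the parameters $e,g,a$; those which do not vanish at the point are omitted. Let $v_e,v_g,v_a$ generate the corresponding cone, and put
$$p=v_e+v_a,\qquad q=v_e+v_g,\qquad o=v_e+v_g+v_a .$$
The first sequence subdivides the edges $\langle v_e,v_a\rangle$, $\langle v_e,v_g\rangle$, $\langle p,v_g\rangle$. The second subdivides $\langle v_e,v_g\rangle$, $\langle v_e,v_a\rangle$, $\langle q,v_a\rangle$. In both cases the maximal cones at the end are
$$\langle v_e,p,q\rangle,\quad\langle p,q,o\rangle,\quad\langle q,v_g,o\rangle,\quad\langle v_g,v_a,o\rangle,\quad\langle p,v_a,o\rangle .$$
Thus $G$ is good.

\head{Lemma 2} Let $S$ be a pair, $Z$ a smooth projective variety, and $f:S\to Z$ a morphism transversal to a smooth $Y\subset Z$ of codimension $b\ge1$. Let $A$ be a line bundle with $I_Y\otimes A$ globally generated, and let $\sigma$ be a general section of $I_Y\otimes A$. Let $D\subset Y$ be the zero scheme of $d\sigma\in H^0(Y,N^\vee_{Y/Z}\otimes A)$. Then:

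a) $D$ is smooth of codimension $b$ in $Y$, or empty, and $f$ is transversal to $D$.

b) Let $\delta$ be the equation of the exceptional divisor of $Z'=\Bl_DZ$. Then $\sigma/\delta^2$ defines a smooth divisor $G\subset Z'$ containing the strict transform $Y'$ of $Y$.

c) The induced morphism $f':\Bl_{f^{-1}(D)}S\to Z'$ is transversal to $G$ and to $Y'$.

\pf Locally $Y=\{x_1=\dots=x_b=0\}$ and $\sigma=\sum d_ix_i$. So $D$ is defined by the $x_i$ and the $d_i$. Bertini's theorem on $Y$ and on the strata of $f^{-1}(Y)$ gives a).

We prove the transversality in c). The smoothness in b) is the same argument with $S=Z$ and empty boundary. Outside $f^{-1}(Y)$ use Bertini's theorem. Over $Y\setminus D$ some $d_i$ is a unit, so $\sigma$ can replace $x_i$ among the equations of $Y$. Over $D$, in the chart $\delta=d_1$, the functions $\delta$, $x_i'=x_i/\delta$ and $d_i'=d_i/\delta$ (with $d_1'$ omitted) are part of a coordinate system together with the equations of the old boundary. There
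$$Y'=\{x'_1=\dots=x'_b=0\},\qquad \sigma/\delta^2=x_1'+\sum_{i\ge2}d_i'x_i',$$
which gives the assertion. The other charts are obtained by permuting the indices or exchanging $x$ and $d$. The charts $\delta=x_i$ do not meet $Y'$.

\bigskip

In the next proof the dimension of the center need not decrease. The induction runs instead on the dimension of a variety from which the center is pulled back.

\head{Proposition 2} Let $(X,\Delta)$ be a pair and $E\subset\Delta$ a smooth divisor. Let $f:E\to Z$ be a morphism to a smooth projective variety, transversal to a smooth $Y\subset Z$. Suppose that $f^*A$ extends to $X$ for some ample line bundle $A$ on $Z$. Then $C=f^{-1}(Y)$ is good.

\pf Let $b$ be the codimension of $Y$. We use lexicographic induction on $(\dim Y,b)$. If $Y=\emptyset$ or $b=0$, then $C$ is empty or a divisor.

Otherwise replace $A$ by a power and apply Lemma 2 with $S=E$. Put $\tilde D=f^{-1}(D)$ and $X'=\Bl_{\tilde D}X$. The strict transform of $E$ is $E'=\Bl_{\tilde D}E$, and that of $C$ is $C'=f'^{-1}(Y')$. Put $\tilde G=f'^{-1}(G)$. Apply Lemma 1 to $\tilde D\subset C$ in $X$, and to $C'\subset\tilde G$ in $X'$. It then suffices to show that the following five centers are good.

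\smallskip
(1) {\it The center $\tilde D\subset X$.} The inductive hypothesis applies to $f$ and $D\subset Z$, since $\dim D<\dim Y$.

(2) {\it The preimage of $\tilde D$ in $\Bl_CX$.} It lies in the exceptional divisor $F$, whose strata are projective bundles over strata of $C$. Hence $F\to C\to Y$ is transversal to $D$. The pull-back of $A|_Y$ extends to $\Bl_CX$. So the inductive hypothesis applies to $D\subset Y$.

(3) {\it The center $\tilde G\subset X'$.} It is a transversal divisor of $E'$. Its class is $f^*A$ minus twice the exceptional divisor, and this extends to $X'$. So Proposition 1 applies.

(4) {\it The strict transform of $\tilde G$ in $\Bl_{C'}X'$.} It is a transversal divisor of the strict transform of $E'$. Its class is that of (3) minus the new exceptional divisor. So Proposition 1 applies again.

(5) {\it The preimage of $C'$ in $\Bl_{\tilde G}X'$.} As in (2), the exceptional divisor maps to $G$ transversally to $Y'$. For large $l$, the bundle $A^l$ twisted by minus the exceptional divisor of $Z'$ is ample on $G$, and its pull-back extends to $\Bl_{\tilde G}X'$. Moreover $\dim Y'=\dim Y$, and $Y'$ has codimension $b-1$ in $G$. So the inductive hypothesis applies.

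\head{Proposition 3} a) Every admissible center contained in the boundary of a pair is good.

b) The blow-up of any smooth subvariety $C$ of a smooth projective variety $X$ is a composite of elementary blow-ups and blow-downs of smooth projective varieties mapping to $X$.

\pf a) Blowing up the components of the center in turn, we may assume that it is irreducible. Call it $C$, and let $\Delta_1,\dots,\Delta_s$ be the boundary components containing it. If $s=1$, apply Proposition 2 to the identity of $\Delta_1$.

If $s\ge2$, apply Lemma 1 to $C\subset\Delta_1\cap\Delta_2$. The center $\Delta_1\cap\Delta_2$ is a corner, and its strict transform in $\Bl_CX$ is a corner or is empty. The preimage of $C$ in $\Bl_{\Delta_1\cap\Delta_2}X$ is irreducible and admissible. It lies in exactly $s-1$ boundary components: one exceptional component and the transforms of $\Delta_3,\dots,\Delta_s$. We conclude by induction on $s$.

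b) Use induction on $\dim C$. Apply Lemma 2 with $S=Z=X$, $Y=C$ and empty boundary. The assertion holds for $D$ by induction. By a) it holds for $C'$, since we may take $G$ as the boundary of $\Bl_DX$. It also holds for the preimage of $D$ in $\Bl_CX$, since we may take the exceptional divisor as the boundary. Now apply Lemma 1.

\bigskip

{\bf Domination by elementary blow-ups}.

\bigskip

The proofs above connect $X$ with $\Bl_CX$. To dominate a whole sequence of blow-ups, we need the auxiliary centers to be in general position with respect to the later ones. We achieve this by making all choices generic.

Until the end of Proposition 5, pairs are defined over fields $K(t_1,\dots,t_N)$, while morphisms and derivations are taken over $K$. If sections $s_i$ span a linear system, its {\it generic member} is $\sum t_is_i$, where the $t_i$ are new indeterminates. Bertini's theorem applies to generic members.

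\head{Definition 4} A derivation on a pair is {\it logarithmic} if it preserves the ideal of each boundary component. A {\it morphism of pairs} $f:V\to X$ is a morphism for which the preimage of the boundary lies in the boundary. It is {\it log smooth} if every local logarithmic derivation of $X$ lifts, locally on $V$, to a logarithmic derivation of $V$.

Local functions $y_1,\dots,y_r$ on $V$ are {\it moving} over $X$ if there are logarithmic derivations $\partial_1,\dots,\partial_r$ which kill all functions from $X$ and for which $\det(\partial_iy_j)$ is a unit.

\bigskip

Composites of log smooth morphisms are log smooth, and so is the adjunction of indeterminates to the ground field. The generic member of a base point free system has moving local equations, as the derivations $\partial/\partial t_i$ show.

\head{Lemma 3} Let $V\to X$ be log smooth. Let $C\subset V$ be an admissible center, defined locally by equations of some boundary components and by moving functions $y_1,\dots,y_r$, where $r\ge0$. Then $\Bl_CV\to X$ is log smooth.

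Moreover, suppose that one of these equations, $\delta$, generates the pull-back of $I_C$ at a point of the exceptional divisor. Then the ratios $y_i/\delta$ with $y_i\ne\delta$ are moving at that point.

\pf We may assume that $(\partial_iy_j)$ is the identity matrix. A lift to $V$ of a logarithmic derivation of $X$ can be corrected by a combination of the $\partial_i$ so that it kills every $y_j$. It then preserves $I_C$, so it lifts to a logarithmic derivation of the blow-up.

For the second assertion, the derivations $\delta\partial_i$ are logarithmic on the blow-up, and
$$\delta\partial_i(y_j/\delta)=\partial_iy_j-(y_j/\delta)\,\partial_i\delta .$$
If $\delta$ is a boundary equation, then $\partial_i\delta$ is divisible by $\delta$. If $\delta=y_l$, then $\partial_i\delta=0$ for $i\ne l$. In either case the relevant matrix is invertible at the point.

\bigskip

The lemma includes the blow-up of a corner. It also includes the addition to the boundary of a divisor with a moving equation.

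\head{Definition 5} A {\it tower} over a pair is a finite sequence of the following operations: adjoining indeterminates to the ground field, adding a transversal smooth divisor to the boundary, and blowing up a corner.

A morphism of pairs $X_1\to X$ is {\it accessible} if for every log smooth $V\to X$ there are a tower $V_1\to V$ and a log smooth morphism $V_1\to X_1$ over $X$.

\head{Lemma 4} a) Composites of accessible morphisms are accessible.

b) If $X_2\to X_1$ is log smooth and the composite $X_2\to X_1\to X$ is accessible, then $X_1\to X$ is accessible.

c) ([DP], [Gow]) If $P,Q$ are effective divisors supported on the boundary, then the ideal $\cO(-P)+\cO(-Q)$ becomes invertible after blow-ups of corners.

d) Towers are accessible.

\pf Parts a) and b) follow from the definition.

c) Let $c_i$ be the multiplicity of the boundary component $\Delta_i$ in $P-Q$. The ideal is invertible unless there is a nonempty corner $\Delta_i\cap\Delta_j$ with $c_i>0>c_j$. Blow up such a corner with $c_i-c_j$ maximal. The exceptional components have multiplicity $c_i+c_j$, so every new corner with opposite signs has a smaller difference. Hence the maximum, or the number of corners attaining it, decreases.

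d) Let $f:V\to X$ be log smooth. We treat the three operations separately. If indeterminates are adjoined to the field of $X$, adjoin them to the field of $V$.

Suppose a transversal divisor $\{y=0\}$ is added. Locally there is a logarithmic derivation taking $y$ to a unit, and its lift shows that $f^*y$ is transversal. Add the divisor $\{f^*y=0\}$ to the boundary of $V$. A lift of a derivation preserving $(y)$ preserves $(f^*y)$, so $f$ stays log smooth.

Finally, let $X_1\to X$ be the blow-up of a corner. By c), $f$ lifts to $V_1\to X_1$ after blow-ups of corners of $V$. The logarithmic derivations of $X_1$ are generated by those of $X$. These lift to $V$, and then to $V_1$ by Lemma 3. So $V_1\to X_1$ is log smooth.

\head{Proposition 4} Under the hypotheses of Proposition 1, $\Bl_GX\to X$ is accessible.

\pf Choose a very ample $A$ such that $M\otimes A(-E)$ is globally generated and has vanishing $H^1$. Let $n=\dim X$, and add to the boundary the divisors of independent generic sections $a_0,\dots,a_n$ of $A$. These sections have no common zero, and $G$ remains transversal in $E$. The new pair $\Bl_GX$ is log smooth over the old one by Lemma 3. So by Lemma 4 it suffices to treat the new pair. Extend each $g\cdot a_i|_E$ to a section $h_i$ of $M\otimes A$.

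Locally on $X$, let $e$ be an equation of $E$, lift $g$ to $X$, and put $\Gamma=\{g=0\}$. Away from $G$ we take $g$ to be a unit. Every blow-up below will be, locally over $X$, a blow-up of corners of the boundary enlarged by $\Gamma$. At each stage write $g=\epsilon g'$, where $g'$ defines the strict transform of $\Gamma$ and $\epsilon$ is a monomial in the boundary equations. We shall keep $\epsilon$ a divisor of $e$. Then
$$I_G\cO=\epsilon I',\qquad I'=(g',e/\epsilon).$$
The ideal $I'$ has no divisorial zeros, so $(\epsilon)$ and $I'$ are globally defined. We perform one round of blow-ups for each $i=0,\dots,n$.

In round $i$, first make $(a_i,e/\epsilon)$ invertible by Lemma 4 c). Write $a_i=\mu a'$ and $e/\epsilon=\mu e'$, where $\mu,a',e'$ are boundary monomials and $a',e'$ have no common zero. Consider the linear system spanned by $h_i$ and $e\cdot H^0(M\otimes A(-E))$, divided by $\epsilon\mu$. Its members have the local form $cg'a'+ue'$ with $c$ constant, and its base ideal is
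$$(g'a',e')=(g',e').$$
Its generic member $H$ is transversal. Outside the base locus this is Bertini's theorem. On the base locus, its equation restricts on the smallest stratum to a unit multiple of $g'$. Add $H$ to the boundary.

As long as $H$ meets a component $P$ of $\{e'=0\}$, blow up $P\cap H$, which equals $P\cap\{g'=0\}$. Divide $g'$, $e'$ and the linear system by the equation of the exceptional divisor, and multiply $\epsilon$ by it. The strict transform of $H$ is isomorphic to $H$, and the divisor cut on it by $e'$ decreases. So the process stops, with $(g',e')=(1)$.

None of these centers depends on $H$. The resulting variety is therefore defined over the field we had before choosing $H$. On it, $H$ has become the generic member of a base point free system. By Lemma 3, forgetting $H$ and its indeterminates is a log smooth morphism. We forget them, and by Lemma 4 the round is accessible.

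At the end of the round $I'=(g',\mu e')=(g',\mu)$. So the zeros of $I'$ lie over $\{a_i=0\}$, and also over the zeros of the previous $I'$. After the last round we therefore have $I'=(1)$, and the resulting pair $X^\sharp$ maps to $\Bl_GX$.

By Lemma 4 b), it remains to see that this map is log smooth. Locally add the strict transforms of $\Gamma$ to both boundaries. Then both pairs come from $(X,\Delta+\Gamma)$ by blow-ups of corners, so pull-back identifies their sheaves of logarithmic $1$-forms. On both pairs the strict transform of $\Gamma$ is defined by $g$ divided by a generator of $I_G\cO$, so one is the pull-back of the other. Hence the identification preserves the kernels of the residue maps along these divisors. These kernels are the logarithmic forms for the original boundaries. Dualizing, we see that logarithmic derivations lift.

\head{Proposition 5} The blow-up of any admissible center is accessible.

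\pf First let $C$ be as in Proposition 2, and put $X_1=\Bl_CX$. We repeat the induction of that proof with $\sigma$ generic. The blow-ups of the centers (1), (3) and (5) are accessible by the inductive hypothesis and Proposition 4. By Lemma 1, performing them in turn gives the same pair as extending the field of $X_1$ and blowing up (2) and (4). By Lemma 4 it suffices to show that this pair is log smooth over $X_1$.

Write locally $f^*\sigma=\sum d_ix_i$. Lift the $x_i$ and $d_i$ to $X$ so that the $x_i$ are defined over the old field and the $d_i$ are linear in the new indeterminates. Since $I_Y\otimes A$ is globally generated, $d_1,\dots,d_b$ are moving over $X_1$ along its exceptional divisor $\{\epsilon=0\}$. The center (2) is defined by $\epsilon,d_1,\dots,d_b$, so Lemma 3 applies to it.

Let $\delta$ be the equation of the resulting exceptional divisor, with $\delta=1$ away from it. Write $x_i=\epsilon x_i^*$ and $d_i=\delta d_i^*$. The center (4) is defined by the equation of the strict transform of $E$ and by
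$$q=\sum d_i^*x_i^* .$$
Consider a point of this center over $C$. Some $x_i^*$ is nonzero there, because the $x_i^*$ and $e/\epsilon$ have no common zero. Since $q$ vanishes, we can choose such an $i$ with $d_i\ne\delta$. The $x_j^*$ are functions on $X_1$, and the $d_j^*$ with $d_j\ne\delta$ are moving by Lemma 3. Hence $q$ is moving. Away from $C$ it is moving because $\sigma$ is generic. So Lemma 3 applies to (4) as well.

Now let $C$ be any admissible center. We may assume it is irreducible, and contained in exactly $s$ boundary components. The case $s=1$ has just been treated.

For $s\ge2$ use induction and the identity in the proof of Proposition 3 a). One side is an accessible corner blow-up followed by a blow-up which is accessible by induction. The other side is a corner blow-up of $\Bl_CX$, which is log smooth over $\Bl_CX$. So Lemma 4 applies.

Finally let $s=0$, so that $C$ is transversal. If $C$ is a divisor, adding it to the boundary is a tower. Otherwise use induction on $\dim C$, and apply Lemma 2 with $S=Z=X$ and $\sigma$ generic. Blow up $D$, add $G$ to the boundary, and blow up $C'\subset G$. These steps are accessible by induction, by Lemma 4 d), and by the case $s=1$. The resulting pair is also obtained from $\Bl_CX$ by extending the field, blowing up the preimage of $D$, and adding $\{q=0\}$ to the boundary. The computation above, with $E$ omitted, shows that it is log smooth over $\Bl_CX$.

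\bigskip

We return to varieties over $K$, and use two published results.

\smallskip
{\it Weak factorization} ([AKMW], Theorems 0.1.1 and 0.3.1; [Wlo2]; [Wlo3]). A birational map $\phi:X\dashrightarrow X'$ of smooth projective varieties, which is an isomorphism on an open set $U$, is a composite of blow-ups and blow-downs of smooth projective varieties with smooth centers disjoint from $U$. If $\phi$ is a morphism, all these varieties can be chosen to map to $X'$. If the complements of $U$ in $X$ and $X'$ are simple normal crossing divisors, then in addition the complement of $U$ can be kept such a divisor throughout, with all centers admissible.

\smallskip
{\it Principalization} [Hir]. A nonzero ideal on a smooth projective variety becomes invertible after a sequence of admissible blow-ups, starting from the empty boundary.

\head{Theorem 1} Let $\phi:X\dashrightarrow X'$ be a birational map of smooth projective varieties over $K$. Then $\phi$ is a composite
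$$X=X_0\dashrightarrow X_1\dashrightarrow\dots\dashrightarrow X_k=X'$$
in which every $X_i$ is smooth and projective, and every step, or its inverse, is the blow-up of the transversal intersection of two smooth divisors. If $\phi$ is a morphism, the factorization can be chosen so that every $X_i$ maps to $X'$.

\pf Apply Proposition 3 b) to each step of a weak factorization.

\bigskip

Blowing up the components of each center one at a time, we also obtain a factorization whose centers are irreducible, of codimension two, and have normal bundles that are sums of two line bundles.

\head{Theorem 2} Let $(X,\Delta)$ and $(X',\Delta')$ be pairs over $K$, and let $\phi$ restrict to an isomorphism $U=X\setminus\Delta\simeq X'\setminus\Delta'$. Then the factorization in Theorem 1 can be chosen so that every step is an isomorphism on $U$, every $X_i\setminus U$ is a simple normal crossing divisor, and every center is a corner or an interior center.

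\pf Take a weak factorization with admissible centers in the boundary, and apply Proposition 3 a) to each step.

\head{Remark} Some hypothesis on the complement of $U$ is necessary. Let $X$ be an abelian threefold and $U=X\setminus\{p\}$. Then $X$ is not a nontrivial blow-up, and it has no center of codimension two disjoint from $U$. So $\Bl_pX\to X$ has no elementary factorization preserving $U$.

\head{Theorem 3} Every nonzero ideal on a smooth projective variety $X$ over $K$ becomes invertible after a sequence of elementary blow-ups. Consequently, the factorization in Theorem 1 can be chosen so that, for some $r$, the maps $X_r\to\dots\to X_0$ are elementary blow-ups and $X_i$ maps to $X'$ for all $i\ge r$.

\pf Let $\tilde X\to X$ be a principalization by admissible blow-ups. It is accessible by Proposition 5 and Lemma 4 a). Applying the definition to the identity of $X$, we obtain a tower over $X$ which maps to $\tilde X$.

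Forget the boundaries. What remains is a sequence of elementary blow-ups of $X$ over a field $K(t_1,\dots,t_N)$, which makes the ideal invertible. This sequence spreads out over a nonempty open subset of $\mathbb A^N_K$. After shrinking that subset, the two divisors at each step and their intersection are smooth over it, and the pull-back of the ideal is invertible and nonzero on every fiber. The fiber over a $K$-point is the required sequence.

For the last assertion, principalize the base ideal of a linear system defining $\phi$. Then apply Theorem 1 to the morphism $X_r\to X'$.

\bigskip

In dimension three the restriction to codimension two is compatible with strong factorization. We use [TZ], Theorem 3: a birational map of smooth projective threefolds over $K$ is resolved by a smooth threefold obtained from each of them by blow-ups with smooth centers.

\head{Theorem 4} For every birational map $X\dashrightarrow X'$ of smooth projective threefolds over $K$, there is a common resolution obtained from each of $X$ and $X'$ by blow-ups of smooth curves.

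\pf Let $Y=X_k\to\dots\to X_0=X$ be a sequence of blow-ups of points and smooth curves. Suppose that $X_{i+1}=\Bl_pX_i$, with exceptional plane $E$. Choose a very ample bundle on $X_{i+1}$ of the form $A(-E)$, with $A$ pulled back from $X_i$. Two general members meet in a smooth curve $\Gamma'$. This curve avoids the images of all later centers, and meets $E$ transversally in one point. So it is the strict transform of a smooth curve $\Gamma\subset X_i$ through $p$.

By Lemma 1, $\Bl_{\Gamma'}X_{i+1}$ is obtained from $X_i$ by blowing up two curves. The blow-up of $\Gamma'$ commutes with the later blow-ups. Hence $\Bl_{\Gamma'}Y\to X$ is a sequence with one point center fewer. Repeating this, we find $Y_1\to Y$ such that both $Y_1\to Y$ and $Y_1\to X$ are sequences of blow-ups of curves.

Now take $Y$ from [TZ], and construct $Y_1$. Apply the same construction to $Y_1\to Y\to X'$. The resulting threefold has the required property.

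\bigskip

Theorem 1 cannot be strengthened by asking that the two divisors belong to a pencil.

\head{Proposition 6} In every dimension $n\ge3$ there is a blow-up with smooth center which is not a composite of elementary blow-ups and blow-downs with $H_1$ linearly equivalent to $H_2$.

\pf For a smooth projective threefold put $\nu=K_X^3-3c_3$. Blowing up a point changes $K_X^3$ by $8$ and $c_3$ by $2$, so it changes $\nu$ by $2$.

Blowing up a smooth curve $C$ with normal bundle $N$ changes $c_3$ by $\deg T_C$. It changes $K_X^3$ by
$$-3K_X\cdot C-\deg N=3\deg T_C+2\deg N .$$
So $\nu$ changes by $2\deg N$. If $C=H_1\cap H_2$ with $H_1\sim H_2$, then $\deg N=2H_1\cdot C$, and $\nu$ is unchanged modulo $4$. This settles $n=3$.

For $n>3$, multiply the blow-up of a point of a threefold by an abelian variety $T$ of dimension $n-3$. Every smooth projective birational model maps to $T$. A factorization of the stated kind would restrict to one of the same kind on the general fiber, which is impossible.

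\head{Remark} The natural strengthening of Theorems 1 and 3 is that the elementary blow-ups can all precede the elementary blow-downs. This would imply the strong factorization conjecture, and we have not proved it. Theorem 4 gives it for threefolds only with arbitrary smooth curves as centers.

\vspace*{1cm}
\noindent{\bf REFERENCES}

\bib{AKMW} Abramovich, D., Karu, K., Matsuki, K., W\l odarczyk, J. {\it Torification and factorization of birational maps}. J. Amer. Math. Soc. 15 (2002), 531--572.

\bib{Ale} Alexander, J. W. {\it The combinatorial theory of complexes}. Ann. of Math. 31 (1930), 292--320.

\bib{AP} Adiprasito, K., Pak, I. {\it All triangulations have a common stellar subdivision}. arXiv:2404.05930.

\bib{ATW} Abramovich, D., Temkin, M., W\l odarczyk, J. {\it Principalization of ideals on toroidal orbifolds}. J. Eur. Math. Soc. 22 (2020), 3805--3866.

\bib{Ben} Benoist, O. {\it Smoothing low-dimensional algebraic cycles [after Koll\'ar and Voisin]}. arXiv:2407.04000.

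\bib{Cut} Cutkosky, S. D. {\it Toroidalization of dominant morphisms of 3-folds}. Mem. Amer. Math. Soc. 190 (2007).

\bib{DP} De Concini, C., Procesi, C. {\it Complete symmetric varieties II}. Adv. Stud. Pure Math. 6 (1985), 481--513.

\bib{Gow} Goward, R. A. {\it A simple algorithm for principalization of monomial ideals}. Trans. Amer. Math. Soc. 357 (2005), 4805--4812.

\bib{Hir} Hironaka, H. {\it Resolution of singularities of an algebraic variety over a field of characteristic zero I, II}. Ann. of Math. 79 (1964), 109--326.

\bib{KV} Koll\'ar, J., Voisin, C. {\it Flat pushforwards of Chern classes and the smoothability of cycles below the middle dimension}. arXiv:2311.04714.

\bib{TZ} Tschinkel, Y., Zhang, Z. {\it Oda's conjecture in dimension 3}. arXiv:2612.15257.

\bib{Wlo1} W\l odarczyk, J. {\it Birational cobordisms and factorization of birational maps}. J. Algebraic Geom. 9 (2000), 425--449.

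\bib{Wlo2} W\l odarczyk, J. {\it Toroidal varieties and the weak factorization theorem}. Invent. Math. 154 (2003), 223--331.

\bib{Wlo3} W\l odarczyk, J. {\it Simple constructive weak factorization}. arXiv:math/0601649.

\end{document}
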